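\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\U}{U}
\newcommand{\Z}{\mathbb{Z}}
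\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Hilbert--Schmidt stability and Kazhdan quotients]
{Hilbert--Schmidt stability, Kazhdan quotients, and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that a finitely generated group is not Hilbert--Schmidt stable
if it maps, with finitely generated kernel, onto an infinite residually
finite group with property $(T)$. It follows that mapping class groups of
genus at least three and the groups $\Aut(F_n)$ and $\Out(F_n)$, $n\ge3$,
are not Hilbert--Schmidt stable. This answers a question of Becker and
Lubotzky. The proof rests on a structure theorem for finite-dimensional
representations that are almost trivial on a finitely generated normal
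subgroup.

We also show that flexible Hilbert--Schmidt stability fails for mapping
class groups of genus at least four, for the closed surface of genus two,
and for braid groups on at least five strands. In particular, the mapping
class group of a closed orientable surface is Hilbert--Schmidt stable
exactly when the genus is at most one.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
A group is Hilbert--Schmidt stable (HS-stable) if its approximate
finite-dimensional unitary representations are close to genuine ones in
the normalized Hilbert--Schmidt norm. Examples include free groups and
one-relator groups with nontrivial centre \cite{HS18}, and finitely
generated virtually free groups \cite{GS21}. Becker and Lubotzky
\cite{BL20} showed that an infinite residually finite group with property
$(T)$ is neither HS-stable nor stable in permutations.

Stability in permutations passes to quotients by finitely generated
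normal subgroups. Becker and Lubotzky used this to prove that the mapping
class groups of closed surfaces of genus $g\ge3$ and the groups
$\Aut(F_n)$ and $\Out(F_n)$, $n\ge3$, are not stable in permutations. They
asked whether the same is true for HS-stability
\cite[Section 1]{BL20}. For $n\ge4$ the answer has since followed from
property $(T)$ of $\Aut(F_n)$ \cite{KNO19,KKN21,Nit20}. This route is
closed for $\Aut(F_3)$, which does not have property $(T)$
\cite{McC89,GL09}. For mapping class groups, property $(T)$ is listed as
open in \cite{Now26}.

The obstacle is the passage to the quotient. Finitely many permutations
close to the identity have a large common fixed set, whereas a unitary
matrix close to the identity need not fix any nonzero vector. The recent
permanence results of Alekseev and Thom \cite{AT25} accordingly either
concern permutations or require the kernel to have property $(T)$. Our
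main result asks only that the kernel be finitely generated.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a finitely generated group with a finitely generated
normal subgroup $N$. If $\Gamma/N$ has property $(T)$ and infinitely many
subgroups of finite index, then $\Gamma$ is not HS-stable.
\end{theorem}

No rigidity is required of $\Gamma$ itself; by the Rips construction
\cite{Rip82}, it may be a small cancellation group. The theorem settles
the question of Becker and Lubotzky in all cases. Below, a surface is
connected, orientable and of finite type. It may have punctures and
boundary, and $\Sigma_g$ denotes the closed surface of genus $g$.

\begin{theorem}
\label{thm:BL}
Let $\Sigma$ be a surface of genus at least $3$ and let $n\ge3$. No
finite-index subgroup of $\Mod(\Sigma)$, $\Aut(F_n)$ or $\Out(F_n)$ is
HS-stable.
\end{theorem}

As in \cite{BL20}, the approximate representations in these two theorems
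arise by deleting one dimension from a genuine representation. Flexible
HS-stability, introduced in the same paper, permits a small increase of
the dimension and so disregards such examples. Ioana, Spaas and Wiersma
\cite{ISW20} found an obstruction to it which comes from projective
representations of groups with relative property $(T)$. Our method
carries this obstruction from a Kazhdan quotient up to the mapping class
group.

\begin{theorem}
\label{thm:flex}
If $\Sigma$ has genus at least $4$, then no finite-index subgroup of
$\Mod(\Sigma)$ is flexibly HS-stable.
\end{theorem}

In genus two the Torelli group is not finitely generated, and we argue
differently. We use Ioana's theorem that $F_2\times F_2$ is not flexibly
HS-stable \cite{Ioa21}, together with a criterion for passing from a
finite-index subgroup to the whole group. Ioana had earlier deduced the
permutation instability of braid groups from that of direct products
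\cite{Ioa20}.

\begin{theorem}
\label{thm:low}
The group $\Mod(\Sigma_2)$ and the braid groups $B_n$, $n\ge5$, are not
flexibly HS-stable.
\end{theorem}

Since $\Mod(\Sigma_0)$ is trivial and $\Mod(\Sigma_1)=\SL_2(\Z)$ is
virtually free, we obtain the following classification.

\begin{corollary}
The group $\Mod(\Sigma_g)$ is HS-stable if and only if $g\le1$.
\end{corollary}

We do not decide flexible HS-stability for $\Mod(\Sigma_3)$ or for
$\Aut(F_n)$, $n\ge3$, nor HS-stability for $B_4$.

The main ingredient is Theorem~\ref{thm:structure}. To describe it,
consider a representation $\rho$ of $\Gamma$ which is almost trivial on
a finite generating set $S$ of $N$, and put
$H=\sum_{s\in S}|\rho(s)-1|^2$. Conjugation by a generator of $\Gamma$
changes $H$ by a bounded factor, so it changes $\log H$ by a bounded
operator. If $\rho$ is close to an irreducible representation of a
Kazhdan quotient, this forces most eigenvalues of $H$ to be at most a
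bounded multiple of the median. We can then rescale $\rho(s)-1$ and pass
to a limit, much as one produces cocycles from almost invariant vectors
\cite{Sha00}. We subtract the leading terms found in this way and
repeat. The process stops after boundedly many steps, and shows that
$\rho(N)$ spans an algebra of bounded dimension on almost all of the
space.

Section~\ref{s:prelim} fixes the notation, and
Section~\ref{s:structure} proves the structure theorem.
Theorems~\ref{thm:main} and~\ref{thm:BL} are derived from it in
Section~\ref{s:kazhdan}, and Theorem~\ref{thm:flex} in
Section~\ref{s:flex}. Section~\ref{s:low} treats genus two and the braid
groups.

\section{Preliminaries}
\label{s:prelim}

\subsection{Stability and ultraproducts}

For a matrix $a\in M_d(\C)$ we write $\|a\|$ for the operator norm,
$\|a\|_F$ for the Frobenius norm, and $\|a\|_2=\|a\|_F/\sqrt d$. The
normalized trace and rank are $\tau(a)$ and $\rk(a)$, and $|a|^2=a^*a$.
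The \emph{size} of a subspace of $\C^d$ is its dimension divided by $d$.

An \emph{asymptotic homomorphism} is a sequence of maps
$\varphi_n:\Gamma\to\U(d_n)$ such that
$\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\to0$ for all $g,h$. The
group $\Gamma$ is \emph{HS-stable} if for every such sequence there are
representations $\rho_n:\Gamma\to\U(d_n)$ with
$\|\varphi_n(g)-\rho_n(g)\|_2\to0$ for all $g$. It is \emph{flexibly
HS-stable} if this holds with the upper left $d_n\times d_n$ corners of
representations $\rho_n:\Gamma\to\U(D_n)$, where $D_n\ge d_n$ and
$D_n/d_n\to1$.

Let $\omega$ be a nonprincipal ultrafilter on $\mathbb N$. From now on,
limits are taken along $\omega$, and statements about the terms of a
sequence are meant for $\omega$-almost all $n$. Let
$\cM=\prod_\omega M_{d_n}(\C)$ be the tracial ultraproduct. If
$D_n/d_n\to1$, then adding or deleting the last rows and columns
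identifies $\cM$ with $\prod_\omega M_{D_n}(\C)$. A \emph{flexible lift}
of a homomorphism $\theta:\Gamma\to\U(\cM)$ is a sequence of
representations $\rho_n:\Gamma\to\U(D_n)$, with $D_n/d_n\to1$, which
induces $\theta$. It is a \emph{lift} if $D_n=d_n$.

We use the following standard reformulation. A finitely generated group is
(flexibly) HS-stable if and only if every homomorphism into the unitary
group of every such ultraproduct has a (flexible) lift. One direction
follows by extracting a subsequence, and the other by choosing $\omega$
to contain a subsequence on which correction fails. Allowing $D_n<d_n$
makes no difference, since trivial summands can be added.

\subsection{Tight sequences}

Put
$$\|a\|_0=\inf\{\|b\|+\rk(a-b)\mid b\in M_d(\C)\}.$$
A sequence of matrices $a=(a_n)$ is \emph{null} if $\|a_n\|_0\to0$. It is
\emph{tight} if, for every $\eta>0$, it is the sum of a bounded sequence
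and a sequence with $\rk\le\eta$. Equivalently, for every $\eta>0$ the
$a_n$ are uniformly bounded on some subspaces of size at least $1-\eta$.

The tight sequences form a $*$-algebra in which the null sequences form
an ideal. Let $\cA$ be the quotient, and write $\bar a$ for the class of
$a$. The function $\|\bar a\|_0=\lim\|a_n\|_0$ on $\cA$ is subadditive,
invariant under unitary conjugation, and vanishes only at $0$. Moreover,
$\|t\bar a\|_0\to0$ as the scalar $t$ tends to $0$. A bounded sequence is
null exactly when $\|a_n\|_2\to0$, so $\cM\subseteq\cA$.

A \emph{scale} is a sequence $t=(t_n)$ of positive numbers. We write
$a=O(t)$ if $a/t$ is tight and $a=o(t)$ if $a/t$ is null. For scalar
sequences these symbols have their usual meaning. For sequences of
positive semidefinite matrices or nonnegative numbers, $a\lesssim b$
means that $a_n\le Cb_n$ with $C$ independent of $n$. If
$|a|^2\lesssim b$ and $b$ is tight, then $a$ is tight.

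\subsection{Property $(T)$}

Property $(T)$ passes to quotients and to subgroups of finite index
\cite{BHV08}. We need two further facts about a group $Q$ with property
$(T)$ and a finite generating set $X$.
\begin{enumerate}[(T1)]
\item There is a constant $K$ such that, in every unitary representation
of $Q$, each vector $\xi$ lies within $K\max_{x\in X}\|x\xi-\xi\|$ of its
projection to the invariant vectors \cite[Section 1.1]{BHV08}.
\item $Q$ has only finitely many irreducible unitary representations of
each finite dimension, up to equivalence \cite[Theorem 2.6]{Wan75}.
\end{enumerate}

\begin{definition}[Adapted sequence]
Let $N$ be a normal subgroup of $\Gamma$. A sequence of irreducible
projective representations $\pi_n:\Gamma\to\U(d_n)$, with
$\pi_n(1)=1$ and $\pi_n(g)\pi_n(h)=\mu_n(g,h)\pi_n(gh)$, is \emph{adapted
to $N$} if each $\pi_n$ is constant on the cosets of $N$, each
$\Ad\pi_n$ has finite image, and $\mu_n(g,h)\to1$ for all $g,h$.
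\end{definition}

An adapted sequence induces a homomorphism $\theta:\Gamma\to\U(\cM)$ which
is trivial on $N$.

\begin{lemma}
\label{lem:adapted}
Let $(\pi_n)$ be adapted to $N$, and suppose that $\Gamma/N$ has property
$(T)$.
\begin{enumerate}
\item If $\Gamma_1\ge N$ has finite index in $\Gamma$ and the
restrictions $\pi_n|_{\Gamma_1}$ are irreducible, then
$\theta(\Gamma_1)'\cap\cM=\C$.
\item $\Gamma$ acts with finite image on every finite-dimensional
$\Ad\theta$-invariant subspace of $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of the commutant is represented by almost invariant
vectors for the representations $\Ad\pi_n$ of $\Gamma_1/N$. By (T1) and
Schur's lemma, it is a scalar.

(2) Such a subspace $W$ is a unitary representation of $\Gamma/N$ for the
trace inner product, so we may assume that it is irreducible. Choosing
representatives for an orthonormal basis gives almost invariant vectors
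in $\Hom(W,M_{d_n}(\C))$ whose norms are bounded away from zero. By (T1),
$W$ occurs in some $\Ad\pi_n$, which has finite image.
\end{proof}

\section{Representations that are almost trivial on a normal subgroup}
\label{s:structure}

\noindent
Throughout this section, $\Gamma$ is finitely generated and $N$ is a
normal subgroup with a finite symmetric generating set $S$. Let
$\rho_n:\Gamma\to\U(D_n)$ be genuine representations. We write $\rho(g)$
both for the sequence $(\rho_n(g))$ and for its class in
$\cM=\prod_\omega M_{D_n}(\C)$. We assume the following.
\begin{enumerate}[(A)]
\item $\rho(x)=1$ in $\cM$ for all $x\in N$.
\item $\rho(\Gamma)'\cap\cM=\C$.
\item $\Gamma$ acts with finite image on every finite-dimensional
$\Ad\rho$-invariant subspace of $\cM$.
\end{enumerate}

The group $\Gamma$ acts by conjugation on $V=N^{\rm ab}\otimes\C$. Let
$\mathbf G$ be the Zariski closure of its image in $\GL(V)$, and let
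$\Gamma_0$ be the preimage in $\Gamma$ of the identity component of
$\mathbf G$. This is a normal subgroup of finite index $m$, and it
contains $N$. Put
$$\cD=\rho(\Gamma_0)'\cap\cM.$$
Let $p\in\cD$ be a nonzero projection. The sum of its conjugates by $m$
coset representatives dominates $p$, and by (B) it is the scalar
$m\tau(p)$. Hence
\begin{equation}
\label{eq:trace}
\tau(p)\ge1/m.
\end{equation}
In particular, the von Neumann algebra $\cD$ has finite dimension, which
we denote by $\kappa$.

\begin{theorem}
\label{thm:structure}
There are $\rho_n$-invariant subspaces $E_n\subseteq\C^{D_n}$, of size
tending to $1$, such that the operators $\rho_n(x)|_{E_n}$, $x\in N$, span
a space of dimension at most $\kappa$.
\end{theorem}

\subsection{Two consequences of ergodicity}

The first lemma is what will allow us to rescale without losing control
of most of the space.

\begin{lemma}
\label{lem:tight}
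Let $G=(G_n)$ be a sequence of matrices with $G_n\ge1$ such that
$\rho(g)G\rho(g)^*\lesssim G$ for every $g\in\Gamma$. If at least half of
the eigenvalues of $G_n$ are bounded by a constant independent of $n$,
then $G$ is tight.
\end{lemma}

\begin{proof}
Fix $g$. The hypothesis for $g$ and $g^{-1}$ gives a constant $C$ with
$C^{-1}G\le\rho(g)G\rho(g)^*\le CG$. Put $L_n=\log G_n$. The logarithm is
operator monotone, so
$$\|\rho_n(g)L_n\rho_n(g)^*-L_n\|\le\log C.$$
Suppose that $G$ is not tight. Then there are $\eta>0$ and
$R_n\to\infty$ such that a proportion at least $\eta$ of the eigenvalues
of $L_n$ are at least $R_n$. Let $y_n=\min(L_n/R_n,1)$. For self-adjoint
matrices and a Lipschitz function $f$ one has
$\|f(a)-f(b)\|_2\le\operatorname{Lip}(f)\|a-b\|_2$, as is seen by
expanding in eigenbases of $a$ and $b$. Therefore
$$\|\rho_n(g)y_n\rho_n(g)^*-y_n\|_2\le\frac{\log C}{R_n}\longrightarrow0.$$
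By (B), the class of $(y_n)$ is a scalar. However, half of the
eigenvalues of $y_n$ tend to $0$, while a proportion at least $\eta$ of
them equal $1$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:bounded}
Every finite-dimensional $\Ad\rho$-invariant subspace $W$ of $\cA$ is
contained in $\cM$.
\end{lemma}

\begin{proof}
Fix a norm on $W$. The function $\|\cdot\|_0$ is continuous on $W$, so it
is bounded below on the unit sphere. For $w\in W$ we have
$\|t\Ad\rho(g)w\|_0=\|tw\|_0$, which tends to $0$ with $t$, uniformly in
$g$. Thus the orbit of $w$ is bounded, and $W$ has an invariant inner
product.

Let $w_1,\ldots,w_k$ be an orthonormal basis. Then $a=\sum_iw_i^*w_i$ is
invariant, and so is $(1+a)^{-1}\in\cM$. By (B), $a$ is a scalar
$\lambda$. Choose representatives $w_{i,n}$, and let $p_n$ be the spectral
projection of $\sum_i|w_{i,n}|^2$ for $[0,\lambda+1]$. Then
$\tau(p_n)\to1$, so the bounded sequence $(w_{i,n}p_n)$ also represents
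$w_i$.
\end{proof}

\subsection{Frames}

We now set up the bookkeeping for the successive leading terms of
$\rho|_N$. Let $\cO$ be the ring of bounded complex sequences. An element
$y$ of the group ring $\cO[N]$ determines a bounded sequence of matrices
$\rho(y)$, and by (A) the class of $\rho(y)$ in $\cA$ is a scalar. We
write $y^g=gyg^{-1}$.

\begin{definition}[Frame]
A \emph{frame of length $k$} consists of elements
$f_1=1,f_2,\ldots,f_k$ of $\cO[N]$ and scales $r_1=1,r_2,\ldots,r_k$,
where for each $i<k$ either $r_{i+1}=r_i$ or $r_{i+1}=o(r_i)$, such that:
\begin{enumerate}[(F1)]
\item the sequences $e_i=\rho(f_i)/r_i$ are tight, and their classes
$\bar e_1,\ldots,\bar e_k$ are linearly independent in $\cA$;
\item for every $y\in\cO[N]$ there are $c_1,\ldots,c_k\in\cO$ with
$\rho(y-\sum_jc_jf_j)=o(r_k)$.
\end{enumerate}
\end{definition}

By (A), the single element $f_1=1$ is a frame. For any frame, any scale
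$t$ and any scalar sequences $b_j$, we have
\begin{equation}
\label{eq:indep}
\sum_jb_je_j=O(t)\ \Longrightarrow\ b_j=O(t)\ \text{ for all }j,
\end{equation}
and likewise with $o$ in place of $O$. Otherwise, division by
$\max_j|b_j|$ would give a linear relation among the $\bar e_j$.

\begin{lemma}
\label{lem:frame}
For every frame, the span $W$ of $\bar e_1,\ldots,\bar e_k$ is contained
in $\cD$. In particular, $k\le\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:indep}, the vector $\Phi(y)=(\lim c_j)_j\in\C^k$ obtained
from (F2) depends only on $y$. The map $\Phi$ is $\cO$-linear, where
$\cO$ acts on $\C^k$ by taking limits, and $\Phi(f_1),\ldots,\Phi(f_k)$ is
the standard basis. Hence $\Phi$ maps $\C[N]$ onto $\C^k$. The estimate in
(F2) can be multiplied on the left by $x\in N$ or conjugated by
$g\in\Gamma$. It follows that $\Phi(y)=0$ implies
$\Phi(xy)=\Phi(y^g)=0$. Thus $Y=\C^k$ is a quotient of $\C[N]$ both for
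left multiplication by $N$ and for conjugation by $\Gamma$.

For $x\in N$ we have $\rho((x-1)f_i)=o(r_i)$ by (A). By
\eqref{eq:indep}, the coefficients of $(x-1)f_i$ in (F2) satisfy
$c_jr_j=o(r_i)$. So $x-1$ maps $\Phi(f_i)$ into the span of those
$\Phi(f_j)$ for which $r_j=o(r_i)$. If $I$ is the augmentation ideal of
$\C[N]$, it follows that $Y$ is a quotient of $\C[N]/I^k$. Now
$I^j/I^{j+1}$ is an equivariant quotient of $V^{\otimes j}$. Therefore
every composition factor of the $\Gamma$-module $Y$ is a rational
representation of $\mathbf G$.

Next fix $g\in\Gamma$, and let $c_{ji}$ be the coefficients of $f_i^g$ in
(F2). Since $\rho(f_i^g)=O(r_i)$, we have $c_{ji}r_j=O(r_i)$, and
$$
g\cdot\Phi(f_i)=\sum_j(\lim c_{ji})\,\Phi(f_j),\qquad
\Ad\rho(g)\,\bar e_i=\sum_j\Bigl(\lim\frac{c_{ji}r_j}{r_i}\Bigr)\bar e_j.
$$
In particular, $W$ is invariant. By Lemma~\ref{lem:bounded} and (C), it
lies in $\cM$, and $\Gamma$ acts on it through a finite group. The first
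matrix above vanishes in the positions where $r_i=o(r_j)$, the second
vanishes where $r_j=o(r_i)$, and the two agree where $r_i=r_j$. They are
thus block triangular with the same diagonal blocks, so $W$ and $Y$ have
the same composition factors. These are rational representations of
$\mathbf G$ with finite image, and hence are trivial on $\Gamma_0$. As $W$
is semisimple, $\Gamma_0$ acts trivially on $W$.
\end{proof}

This lets us strengthen \eqref{eq:indep}: a bound on a subspace of fixed
small codimension already controls the coefficients.

\begin{lemma}
\label{lem:coeff}
Fix a frame. Let $b_j$ be scalar sequences and let $t$ be a sequence of
nonnegative numbers. If $\sum_jb_je_j$ has norm $\lesssim t$ on subspaces
of size at least $1-1/(2m)$, then $|b_j|\lesssim t$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise, division by $\max_j|b_j|$ gives a nonzero $w\in W$ and a
projection $p\in\cM$ with $wp=0$ and $\tau(p)\ge1-1/(2m)$. By
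Lemma~\ref{lem:frame}, the support of $w^*w$ is a nonzero projection in
$\cD$. Its trace is at most $1/(2m)$, contrary to \eqref{eq:trace}.
\end{proof}

\subsection{The structure theorem}

We shall see that a frame can be lengthened unless its elements already
span $\rho_n(N)$ on a large invariant subspace.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma~\ref{lem:frame}, there is a frame of maximal length
$k\le\kappa$. Put $\eta=1/(4m)$. For an array $c=(c_{sij})$ of complex
numbers, where $s\in S$ and $1\le i,j\le k$, define
$$y_{si}(c)=sf_i-\sum_jc_{sij}f_j,\qquad
H_n(c)=\sum_{s,i}|\rho_n(y_{si}(c))|^2 .$$
Let $q_n(c)$ be the least $t\ge0$ such that the spectral subspace of
$H_n(c)$ for $[0,t^2]$ has size at least $1-\eta$. The function $q_n$ is
continuous.

By (F2), there is a bounded sequence of arrays $c^0$ with
$q(c^0)=o(r_k)$. For each $n$, choose $c_n$ minimizing $q_n$ on the set
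$\|c-c^0_n\|_\infty\le1$. Write
$$c=(c_n),\qquad y_{si}=y_{si}(c)\in\cO[N],\qquad H=H(c),\qquad r=q(c).$$
Then $r\le q(c^0)$, so $r/r_k\to0$. The difference of $\rho(y_{si})$ and
$\rho(y_{si}(c^0))$ has norm at most $2q(c^0)$ on a subspace of size at
least $1-2\eta$. Lemma~\ref{lem:coeff} gives
$|c_{sij}-c^0_{sij}|\,r_j\lesssim q(c^0)$, whence
\begin{equation}
\label{eq:interior}
c-c^0\longrightarrow0.
\end{equation}

Let $J$ be the left ideal of $\cO[N]$ generated by the $y_{si}$. Every
$y'\in J$ satisfies $|\rho(y')|^2\lesssim H$. The $\cO$-module
$\sum_j\cO f_j+J$ contains $1$ and is stable under left multiplication by
$S$, so
\begin{equation}
\label{eq:decomp}
\cO[N]=\sum_j\cO f_j+J.
\end{equation}

Fix $g\in\Gamma$. Let $(z,t)$ be one of the pairs $(y_{si},r)$ or
$(f_i,r_i)$. In both cases $r\le t$, and $\rho(z)$ has norm $\lesssim t$
on a subspace of size at least $1-\eta$. The same is then true of
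$\rho(z^g)$. Write $z^g=\sum_ja_jf_j+y'$ as in \eqref{eq:decomp}. Since
$\rho(y')$ has norm $\lesssim r$ on a subspace of size at least $1-\eta$,
Lemma~\ref{lem:coeff} gives $|a_j|r_j\lesssim t$. Consequently
\begin{equation}
\label{eq:key}
\rho(g)\,|\rho(z)|^2\rho(g)^*=|\rho(z^g)|^2\lesssim t^2\sum_j|e_j|^2+H.
\end{equation}

We claim that $r=0$. Suppose that $r>0$, and put
$$G=r^{-2}H+\sum_j|e_j|^2 .$$
We have $G\ge1$ because $e_1=1$. Dividing \eqref{eq:key} by $t^2$ and
summing over all pairs $(z,t)$, we obtain $\rho(g)G\rho(g)^*\lesssim G$.
By the definition of $r$ and the tightness of the $e_j$, at least half of
the eigenvalues of $G$ are bounded. Lemma~\ref{lem:tight} shows that $G$
is tight. Hence the sequences $w_{si}=\rho(y_{si})/r$ are tight.

Assume that all the classes $\bar w_{si}$ lie in $W$, say
$\bar w_{si}=\sum_j\beta_{sij}\bar e_j$. Put
$c'_{sij}=c_{sij}+\beta_{sij}r/r_j$. Then $\rho(y_{si}(c'))=o(r)$, so
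$q(c')=o(r)$. By \eqref{eq:interior} and $r/r_j\to0$, we also have
$\|c'-c^0\|_\infty\le1$. This contradicts the choice of $c$.

Thus some $\bar w_{si}$ lies outside $W$. Among the $y_{si}$, choose
$f_{k+1},\ldots,f_l$ so that the corresponding classes $\bar w_{si}$
extend $\bar e_1,\ldots,\bar e_k$ to a basis of
$W+\sum_{s,i}\C\bar w_{si}$, and give each of them the scale $r$. Then
(F1) holds for $f_1,\ldots,f_l$. To check (F2), write
$y=\sum_{j\le k}a_jf_j+y'$ with $y'\in J$. Every element of
$\rho(\cO[N])$ has scalar class, so the class of $\rho(y')/r$ is a linear
combination of the $\bar w_{si}$. Write it as
$\sum_{j\le l}\beta_j\bar e_j$. Then
$$\rho\Bigl(y-\sum_{j\le k}a_jf_j-\sum_{j\le l}\beta_j\frac r{r_j}f_j\Bigr)=o(r).$$
We have built a frame of length $l>k$. This contradiction proves the
claim.

Since $r=0$, the subspace $E_n=\ker H_n$ has size at least $1-\eta$.
Taking $z=y_{si}$ and $t=0$ in \eqref{eq:key} gives
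$\rho(g)H\rho(g)^*\lesssim H$. Applied to a finite generating set of
$\Gamma$, this shows that $E_n$ is invariant. By (B), its size tends to
$1$. Finally, all $\rho_n(y_{si})$ vanish on $E_n$. The span of the $k$
operators $\rho_n(f_i)|_{E_n}$ therefore contains the identity and is
stable under left multiplication by $\rho_n(S)$. Hence it contains
$\rho_n(N)|_{E_n}$.
\end{proof}

\section{Groups with a Kazhdan quotient}
\label{s:kazhdan}

\noindent
In this section $\Gamma$ and $N$ are finitely generated and $\Gamma/N$ has
property $(T)$. Let $(\pi_n)$ be adapted to $N$, let $\theta$ be the
induced homomorphism, and let $\rho_n:\Gamma\to\U(D_n)$ be a flexible lift
of $\theta$. By Lemma~\ref{lem:adapted}, conditions (A)--(C) hold. We keep
the notation $\Gamma_0$ and $\kappa$ of Section~\ref{s:structure}.

The formula $\sigma_n(g)\xi=\rho_n(g)\xi\pi_n(g)^*$ defines a projective
unitary representation of $\Gamma$ on
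$\mathcal H_n=\Hom(\C^{d_n},\C^{D_n})$, with multiplier $\bar\mu_n$. It
has almost invariant vectors, but it need not factor through $\Gamma/N$.
The structure theorem allows us to use property $(T)$ nevertheless. The
passage to $\Ad\sigma_n$, which removes the multiplier, is taken from
\cite{NPS07,ISW20}.

\begin{proposition}
\label{prop:finite}
The space $\mathcal H_n$ has a nonzero $\sigma_n$-invariant subspace
$\mathcal F_n$ of dimension at most $\kappa$.
\end{proposition}

\begin{proof}
Compose the coordinate map $\C^{d_n}\to\C^{D_n}$ with the projection onto
the subspace $E_n$ of Theorem~\ref{thm:structure}, and normalize the
result to a unit vector $\xi_n\in\mathcal H_n$ for the Frobenius norm.
Since $\rho_n$ and $\pi_n$ both induce $\theta$ and the size of $E_n$
tends to $1$, we have $\|\sigma_n(g)\xi_n-\xi_n\|_F\to0$ for every $g$.
For $x\in N$ we have $\sigma_n(x)\xi_n=\rho_n(x)\xi_n$, so the $N$-orbit
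of $\xi_n$ spans a space of dimension at most $\kappa$.

Now $\Ad\sigma_n$ is a genuine unitary representation of $\Gamma$ on
$\End(\mathcal H_n)$, again with the Frobenius norm. The rank-one
projection $P_n$ onto $\C\xi_n$ is almost invariant. Let $Z_n$ and $Z_n'$
be the orthogonal projections of $P_n$ to the $N$-invariant and to the
$\Gamma$-invariant vectors. They lie in the closed convex hulls of the
corresponding orbits of $P_n$, so both are positive operators of trace
$1$. The rank of $Z_n$ is at most $\kappa$, whence
$\|Z_n\|_F^2\ge1/\kappa$.

As $N$ is normal, $Z_n$ is an almost invariant vector in a representation
of $\Gamma/N$. By (T1), $\|Z_n-Z_n'\|_F\to0$. The largest eigenvalue of
$Z_n'$ is at least $\|Z_n'\|_F^2$, so it exceeds $1/(\kappa+1)$. Its
eigenspace is $\sigma_n$-invariant and has dimension at most $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
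Since $\Gamma/N$ has infinitely many subgroups of finite index, it has
infinitely many inequivalent irreducible representations with finite
image. By (T2), we can choose such representations $\pi_n$ with
dimensions $d_n\to\infty$. They form an adapted sequence with $\mu_n=1$.
Suppose that $\Gamma$ is HS-stable. Viewing $\theta$ as a homomorphism
into $\prod_\omega M_{d_n-1}(\C)$, we obtain a lift
$\rho_n:\Gamma\to\U(d_n-1)$.

Let $\mathcal F_n$ be given by Proposition~\ref{prop:finite}. It is now a
genuine representation, and evaluation is a nonzero equivariant map
$\mathcal F_n\otimes\C^{d_n}\to\C^{d_n-1}$. Hence some nonzero
subrepresentation $X_n$ of $\mathcal F_n\otimes\C^{d_n}$ is isomorphic to
a subrepresentation of $\rho_n$.

Let $\Gamma_1\le\Gamma$ be the intersection of the kernels of all
representations of $\Gamma/N$ with finite image and dimension at most
$\kappa^2$. By (T2), this normal subgroup has finite index $\ell$. The
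projection onto $X_n$ is $\Gamma$-invariant, so it belongs to
$$\End(\mathcal F_n)^{\ker\pi_n}\otimes M_{d_n}(\C).$$
The first factor is a representation of the finite group
$\Gamma/\ker\pi_n$ of dimension at most $\kappa^2$, so $\Gamma_1$ acts
trivially on it. It follows that $X_n$ is invariant under
$1\otimes\pi_n(\Gamma_1)$.

By Clifford's theorem, $\pi_n|_{\Gamma_1}$ is a sum of $\ell_n\le\ell$
irreducible representations of equal dimension. Thus $\dim X_n$ is a
positive multiple of $d_n/\ell_n$. Since $\dim X_n<d_n$, we get
$$\frac1\ell\le\frac{\dim X_n}{d_n}\le1-\frac1\ell .$$
The corresponding subrepresentations of $\rho_n$ define a projection in
$\theta(\Gamma)'\cap\cM$ different from $0$ and $1$. This contradicts
Lemma~\ref{lem:adapted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BL}]
Let $\Sigma$ have genus $g\ge3$. Capping the boundary and forgetting the
punctures gives an epimorphism $\Mod(\Sigma)\to\Mod(\Sigma_g)$. Its kernel
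is finitely generated by the capping and Birman exact sequences
\cite{FM12}. The kernel of $\Mod(\Sigma_g)\to\Sp_{2g}(\Z)$ is finitely
generated by Johnson \cite{Joh83}, and the kernels of the maps from
$\Aut(F_n)$ and $\Out(F_n)$ onto $\GL_n(\Z)$ are finitely generated by
Magnus \cite{Mag35}. The groups $\Sp_{2g}(\Z)$ and $\GL_n(\Z)$ are
infinite and residually finite, and have property $(T)$ \cite{BHV08}. All
these conditions are inherited by subgroups of finite index, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Flexible instability in genus at least four}
\label{s:flex}

\noindent
To rule out flexible stability we apply Proposition~\ref{prop:finite} to
representations with nontrivial multipliers. They will come from the
Heisenberg groups attached to the Johnson homomorphism.

Let $g\ge4$, let $H_\Z=H_1(\Sigma_g,\Z)$, and put
$L=\Lambda^3H_\Z/H_\Z$. We use the following results.
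\begin{enumerate}[(M1)]
\item There is a homomorphism
$\gamma\mapsto(\nu(\gamma),\gamma_*)$ from $\Mod(\Sigma_g)$ to
$L\rtimes\Sp_{2g}(\Z)$ whose restriction to the Torelli group is twice
the Johnson homomorphism \cite{Mor93}, \cite[Section 1]{HR01}. Its image
has finite index, and its kernel is the Johnson kernel $\mathcal K_g$.
\item The lattice $L$ has an invariant integral alternating form $b$,
nondegenerate over $\Q$. The class of the cocycle
$$c(\gamma,\delta)=b(\nu(\gamma),\gamma_*\nu(\delta))$$
in $H^2(\Mod(\Sigma_g),\Q)$ is a nonzero multiple of the Hodge class
$\lambda$. This is due to Morita \cite{Mor96}; see
\cite[Theorem 7]{HR01}, where the class is $\pm2\phi_{L/H}$. By a theorem
of Harer, $\lambda$ is nonzero both for $\Sigma_g$ and for the genus $g$
surface with one boundary component; see \cite[Section 6]{HR01}.
\item The group $\mathcal K_g$ is finitely generated
\cite[Theorem A]{CEP22}, and $\Mod(\Sigma_g)/\mathcal K_g$ has property
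$(T)$ \cite[Theorem B]{Now26}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Let $\Gamma$ have finite index in $\Mod(\Sigma)$, and pull back $\nu$ and
$c$ along $\Gamma\to\Mod(\Sigma_g)$. Let $N$ be the kernel of
$\Gamma\to L\rtimes\Sp_{2g}(\Z)$. By (M3), $N$ is finitely generated and
$\Gamma/N$ has property $(T)$.

If $\Sigma$ is not closed, it contains a subsurface of genus $g$ with one
boundary component. So in all cases (M2) shows that $c$ is nonzero in
$H^2(\Mod(\Sigma),\Q)$. By transfer, it is nonzero in $H^2(\Gamma,\Q)$.
Choose an integral $2$-cycle $z$ of $\Gamma$ with $c(z)\ne0$.

Let $p$ be an odd prime not dividing the discriminant of $b$. The
Schr\"odinger representation of the Heisenberg group of $L/pL$ gives an
irreducible family of unitaries $u_p(v)$, $v\in L/pL$, with
$$u_p(v)u_p(w)=e^{2\pi i\,b(v,w)/p}\,u_p(v+w).$$
The Weil representation $w_p$ is a genuine unitary representation of
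$\Sp(L/pL)$ on the same space, and it satisfies
$w_p(h)u_p(v)w_p(h)^*=u_p(hv)$ \cite{Ger77}. Define
$$\pi_p(\gamma)=u_p(\nu(\gamma))\,w_p(\gamma_*).$$
Then
$$\pi_p(\gamma)\pi_p(\delta)=\mu_p(\gamma,\delta)\,\pi_p(\gamma\delta),
\qquad \mu_p=e^{2\pi i\,c/p}.$$
The map $\pi_p$ is constant on the cosets of $N$ and takes finitely many
values, and $\mu_p\to1$ pointwise as $p\to\infty$.

The image in $L\rtimes\Sp_{2g}(\Z)$ of any finite-index subgroup
$\Gamma_1\le\Gamma$ contains $aL$ for some integer $a\ge1$. For
$p\nmid a$, the set $\pi_p(\Gamma_1)$ then contains all $u_p(v)$, and is
irreducible. Hence the $\pi_p$, for large $p$, form an adapted sequence.
Applying Lemma~\ref{lem:adapted} to $\Gamma_0$, we get
$\theta(\Gamma_0)'\cap\cM=\C$, that is, $\kappa=1$.

Suppose that $\theta$ has a flexible lift. By
Proposition~\ref{prop:finite}, the projective representation $\sigma_p$
has an invariant line for infinitely many $p$. For these $p$ its
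multiplier $\bar\mu_p$ is a coboundary, so that $e^{2\pi i\,c(z)/p}=1$.
This is impossible for $p>|c(z)|$.
\end{proof}

\begin{remark}
The restriction $g\ge4$ is needed only for the finite generation of
$\mathcal K_g$. If $\mathcal K_3$ is finitely generated, then the same
proof works in genus three.
\end{remark}

\section{Genus two and braid groups}
\label{s:low}

\noindent
For the remaining groups we use the following theorem.

\begin{theorem}[Ioana \cite{Ioa21}, Theorem B]
\label{thm:ioana}
The group $F_2\times F_2$ is not flexibly HS-stable.
\end{theorem}

The product will appear only inside a subgroup of finite index. Inducing
an asymptotic homomorphism from that subgroup creates extra summands, and
these have to be removed without destroying exact commutation. We remove
them with spectral projections taken from the two commuting factors.

\begin{proposition}
\label{prop:product}
Let $\Gamma$ be finitely generated, let $\Lambda$ be a normal subgroup of
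finite index, and let $A,A'$ be commuting subgroups of $\Lambda$. Suppose
that
\begin{enumerate}
\item there is a homomorphism $\phi:\Lambda\to F_2\times F_2$ with
$\phi(A)=F_2\times1$ and $\phi(A')=1\times F_2$;
\item no nontrivial element of $\Gamma/\Lambda$ fixes pointwise the image
of $A\cup A'$ in $H_1(\Lambda,\R)$.
\end{enumerate}
Then $\Gamma$ is not flexibly HS-stable.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is flexibly HS-stable. We show that every
homomorphism $\theta:F_2\times F_2\to\U(\cM)$ has a flexible lift,
contrary to Theorem~\ref{thm:ioana}.

Let $g_1=1,g_2,\ldots,g_k$ be coset representatives for $\Lambda$. A
lattice is not a finite union of subgroups of smaller rank. So by (2)
there are $a\in A$ and $a'\in A'$ whose classes in $H_1(\Lambda,\R)$ are
not both fixed by any $g_i$ with $i>1$. Choose a unitary character $\chi$
of $\Lambda$ such that
$$\bigl(\chi(g_i^{-1}ag_i),\chi(g_i^{-1}a'g_i)\bigr)
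\ne\bigl(\chi(a),\chi(a')\bigr)\qquad(i>1).$$
Let $\Omega$ be the set of all $g_i^{-1}ag_i$ and $g_i^{-1}a'g_i$. Choose
$\delta>0$ so that distinct points of $\chi(\Omega)$ are more than
$4\delta$ apart.

Let $x_1,x_2$ be a basis of $F_2$. For an integer $e\ge1$, Borel
functional calculus gives $e$-th roots of the four unitaries
$\theta(x_j,1)$ and $\theta(1,x_j)$ within distance $\pi/e$ of $1$. These
roots define a homomorphism $\theta_e:F_2\times F_2\to\U(\cM)$. Put
$\alpha=\chi\cdot(\theta_e\circ\phi)$, with $e$ so large that
$\|\alpha(y)-\chi(y)\|<\delta$ for all $y\in\Omega$.

Let $\Theta:\Gamma\to\U(M_k(\cM))$ be induced from $\alpha$. For
$y\in\Lambda$, the matrix $\Theta(y)$ is diagonal with entries
$\alpha(g_i^{-1}yg_i)$. Let $P$ be the spectral projection of $\Theta(a)$
for the disc of radius $2\delta$ about $\chi(a)$, and define $P'$ in the
same way using $a'$. Both are diagonal matrices of zeros and ones, so
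they commute with $\Theta(\Lambda)$. By the choice of $\chi$, their
product is the matrix unit $e_{11}$.

Let $(\rho_n)$ be a flexible lift of $\Theta$. The $*$-algebras $X_n$ and
$X_n'$ generated by $\rho_n(A)$ and $\rho_n(A')$ commute. Let
$p_n\in X_n$ and $p_n'\in X_n'$ be the spectral projections of
$\rho_n(a)$ and $\rho_n(a')$ for the two discs. They represent $P$ and
$P'$, because the boundary circles miss the spectra of $\Theta(a)$ and
$\Theta(a')$, respectively.

Choose $a_j\in A$ and $a_j'\in A'$ with $\phi(a_j)=(x_j,1)$ and
$\phi(a_j')=(1,x_j)$. Polar decomposition of $p_n\rho_n(a_j)p_n$ gives a
unitary $u_{j,n}$ of the finite-dimensional algebra $p_nX_np_n$, and
$(u_{j,n})$ represents $P\Theta(a_j)$. In the same way we obtain
unitaries $u_{j,n}'$ of $p_n'X_n'p_n'$ representing $P'\Theta(a_j')$. All
four restrict to unitaries on the range of $p_np_n'$, and each $u_{j,n}$
commutes with each $u_{l,n}'$.

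The projections $p_np_n'$ represent $e_{11}$. After conjugating by
unitaries which tend to $1$ in $\|\cdot\|_2$, we may therefore assume
that $p_np_n'$ projects onto the first $D_n$ coordinates, where
$D_n/d_n\to1$. The four restrictions then represent
$\chi(a_j)\theta_e(x_j,1)$ and $\chi(a_j')\theta_e(1,x_j)$. Removing the
scalars and taking $e$-th powers gives a flexible lift of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Consider first $\Gamma=B_n$, $n\ge5$, viewed as the mapping class group
of a disc with $n$ punctures. Let $\Lambda=P_n$ be the pure braid group,
and let $D$ be a subdisc containing exactly the punctures $1,2,3$. Let
$A$ and $A'$ consist of the pure classes supported inside and outside
$D$, respectively. Retaining only the punctures $1,2,3$, or only the
punctures $3,4,5$, gives two homomorphisms from $P_n$ to
$P_3/Z(P_3)\cong F_2$. The first maps $A$ onto $F_2$ and kills $A'$. The
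second maps $A'$ onto $F_2$ and kills $A$. This is condition (1) of
Proposition~\ref{prop:product}.

The space $H_1(P_n,\R)$ has the standard basis $t_{ij}$, indexed by
unordered pairs and permuted by $B_n/P_n$. The image of $A$ contains
$t_{12},t_{13},t_{23}$, and the image of $A'$ contains
$t_{1j}+t_{2j}+t_{3j}$ for every $j\ge4$. Only the trivial permutation
fixes all these vectors, so condition (2) holds as well.

Now let $\Gamma=\Mod(\Sigma_2)$, and write $\Sigma_{0,r}$ for the sphere
with $r$ punctures. By the Birman--Hilden theorem
\cite[Section 9.4]{FM12}, the hyperelliptic cover induces an epimorphism
$\Gamma\to\Mod(\Sigma_{0,6})$. Let $\Lambda$ be the preimage of the pure
group $\PMod(\Sigma_{0,6})$. Choose disjoint discs $D$ and $D'$ containing
the punctures $1,2,3$ and $4,5,6$. Their preimages in $\Sigma_2$ are
disjoint one-holed tori. The pure classes supported in $D$ and in $D'$
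lift to classes supported in these tori, and the lifts form commuting
subgroups $A$ and $A'$ of $\Lambda$. Forgetting the punctures $5,6$, or
the punctures $1,2$, gives two homomorphisms from $\Lambda$ to
$\PMod(\Sigma_{0,4})\cong F_2$. Together they satisfy condition (1).

Let $t_{ij}\in H_1(\PMod(\Sigma_{0,6}),\R)$ be the class of the twist
about a curve enclosing exactly the punctures $i$ and $j$. The symmetric
group $\Gamma/\Lambda$ permutes these classes through its action on
pairs. They are pairwise distinct. Indeed, given two different pairs, we
can forget two punctures so that the first twist becomes a basis element
of $F_2$ and the second becomes trivial. A permutation which fixes the
images of $A$ and $A'$ therefore preserves every pair contained in
$\{1,2,3\}$ or in $\{4,5,6\}$, and so is trivial. This is condition (2),
and Proposition~\ref{prop:product} applies in both cases.
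\end{proof}

\end{document}
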